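\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mains}{Theorem}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}

\begin{document}

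\title{On the simple transposed Poisson $n$-Lie superalgebras in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the arities $n\geq 2$ and the characteristics $p$ for which every simple transposed Poisson $n$-Lie superalgebra has a simple bracket. This fails whenever $p$ divides $n$. Otherwise, the only exceptions are Grassmann algebras on one generator, which occur when $p$ is odd and $2p$ divides $n-1$. When $p$ does not divide $n(n-1)$, we classify the non-trivial simple transposed Poisson $n$-Lie superalgebras, in any dimension and over any field. They form two families, of Jacobian type and of vector product type, and the second one exists only when $p$ divides $n+1$. In this range, examples with non-zero odd part exist exactly when $0<p<n$.

\bigskip

{\it 2020MSC}: 17A42, 17A70, 17B63, 17A36.
\end{abstract}

\maketitle

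\section{Introduction}

An $n$-Lie superalgebra is a superspace $\cP$ with an even super skew-symmetric $n$-linear bracket for which all the operators $\ad(x_1,\dots,x_{n-1})=\{x_1,\dots,x_{n-1},\cdot\}$ are derivations \cite{fil85, ck10}. Following Bai, Bai, Guo and Wu \cite{tpa}, it is called a transposed Poisson $n$-Lie superalgebra if it also carries an associative supercommutative product such that
\begin{equation}\label{tpid}
n\,h\{x_1,\dots,x_n\}=\sum_{i=1}^n\{x_1,\dots,hx_i,\dots,x_n\},
\end{equation}
with the usual signs for odd elements. The case $n=2$ gives the transposed Poisson superalgebras. We call $\cP$ simple if its bracket is non-zero and $0$ and $\cP$ are the only graded subspaces that are ideals for both operations. We call it non-trivial if both operations are non-zero.

Fern\'andez Ouaridi \cite{fo23} proved that, for $n=2$ and in characteristic different from two, $\cP$ is simple exactly when its bracket is. He deduced that there are no non-trivial finite-dimensional simple examples over an algebraically closed field of characteristic zero. Mashurov \cite{mash} extended the simplicity criterion to transposed Poisson $n$-Lie algebras in characteristic zero. Our first result gives the exact range of validity of this criterion. Throughout, $p\geq 0$ is the characteristic of the base field $\F$.

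\begin{mains}
Suppose that $p\nmid n$. A transposed Poisson $n$-Lie superalgebra is simple if and only if either its bracket is simple, or $p$ is odd, $2p\mid n-1$, and it is a Grassmann algebra $\K\oplus\K\theta$ over a field extension $\K$ of $\F$, with the $\K$-multilinear bracket for which $\ad(\theta,\dots,\theta)$ is a non-zero scalar. If $p\mid n$, there is a simple transposed Poisson $n$-Lie algebra of dimension $n$ whose bracket is not simple.
\end{mains}

The criterion does not tell which simple brackets admit a non-zero product. This classification problem was posed in \cite{bfk}, see also \cite{mash}. The closest earlier result is \cite{fo26}, which solves it for $n=2$ and finite-dimensional algebras over an algebraically closed field of characteristic $p>3$: the bracket is that of a Zassenhaus algebra, and the product is a mutation of the divided power product. We solve it for superalgebras of every arity, with no restriction on the dimension and over any field in which $n(n-1)\neq0$. For $n=2$, this only excludes $p=2$.

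\begin{mains}
Suppose that $p\nmid n(n-1)$. The non-trivial simple transposed Poisson $n$-Lie superalgebras are precisely the following.
\begin{enumerate}
\item Those of Jacobian type (Definition \ref{defjac}). Here $\cP$ is an invertible module over a differentiably simple supercommutative algebra $\cA$, the product is $xy=\omega(x)y$ for an $\cA$-linear form $\omega$, and the bracket is locally a unit multiple of $\mathrm{id}\wedge\Omega$, for a volume tensor $\Omega$ in supercommuting derivations.
\item If $p\mid n+1$, those of vector product type (Definition \ref{defvec}). Here $\cP$ is a finite-dimensional associative supercommutative algebra over a field extension of $\F$, whose multiplication operators have supertrace zero, and the bracket is a vector product for an even non-degenerate invariant supersymmetric form.
\end{enumerate}
\end{mains}

Volume tensors are listed in Lemma \ref{volume}; on an even space they are the determinants. It follows that the odd part vanishes if $p=0$ or $p>n$. In particular, no non-trivial simple transposed Poisson superalgebra, of any dimension, has a non-zero odd part. For the remaining primes allowed by the theorem, there are examples with non-zero odd part.

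On even spaces, the two brackets go back to Dzhumadil'daev \cite{dzh} and Filippov \cite{fil85}, respectively. The first one was studied as a unital transposed Poisson $n$-Lie algebra in \cite{mash}, and as a generalized Poisson $n$-Lie algebra in \cite{ck16, ccot}. For $n=2$, Lie algebras of this kind appear in Razmyslov's description of the simple Lie algebras with the standard identity of degree five \cite{raz}. As in \cite{FKL}, we read (\ref{tpid}) as saying that multiplications are $\frac1n$-derivations. The main step is Theorem \ref{commute}: the $\frac1n$-derivations of a simple $n$-Lie superalgebra supercommute, unless the bracket is a vector product and $p\mid n+1$. Its model is Filippov's theorem on the commutativity of the $\frac12$-derivations of a prime Lie algebra \cite{fil99}. No classification of simple Lie or $n$-Lie algebras is used. When $p\mid n(n-1)$, we settle the simplicity criterion but not the classification.

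\medskip

Products need not be unital. Subspaces and ideals are graded, chosen elements are homogeneous, and $[\cdot,\cdot]$ is the supercommutator of operators. Multilinear formulas are written as for even elements, and signs are to be inserted by the Koszul rule; equivalently, such computations take place in a Grassmann envelope. Accordingly, we often drop the prefix ``super'' from ``commute'', ``symmetric'' and ``skew''. Characteristic two is allowed only in Section \ref{sec2}, and then odd parts are zero and brackets are alternating.

\section{On the simplicity of the bracket}\label{sec2}

Let $\cP$ be an $n$-Lie superalgebra with bracket $B$. Denote by $\g$ the span of the operators $\ad(x_1,\dots,x_{n-1})$, which is an ideal in the Lie superalgebra of derivations, and set $\g'=[\g,\g]$ and $\g''=[\g',\g']$. The ideals of the bracket are the $\g$-submodules of $\cP$, and $\cP$ is perfect if $\g\cP=\cP$. For $u\in\End(\cP)$ and a multilinear operation $C$ on $\cP$, put
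$$(d_i(u)C)(\dots,x_i,\dots)=C(\dots,ux_i,\dots)-uC(\dots,x_i,\dots).$$
As in \cite{leger}, we call $u$ a quasi-derivation if there is $u^\sharp\in\End(\cP)$ with $\sum_i\{x_1,\dots,ux_i,\dots,x_n\}=u^\sharp\{x_1,\dots,x_n\}$. Viewing this as an identity between operators acting on $x_n$, we get
\begin{equation}\label{inner}
u^\sharp D-Du\in\g\qquad\text{for all }D\in\g.
\end{equation}
For $\lambda\in\F$, let $\Delta_\lambda$ be the space of those $u$ for which one can take $u^\sharp=\lambda u$. Then $\Delta_1$ is the space of derivations and $[\Delta_\lambda,\Delta_\mu]\subset\Delta_{\lambda\mu}$. The elements of $\Delta:=\Delta_n$ are the $\frac1n$-derivations; they are characterized by $\sum_id_i(u)B=0$. Identity (\ref{tpid}) says that every multiplication $L_h\colon x\mapsto hx$ lies in $\Delta$.

If the bracket is simple, the operators commuting with $\g$ form its centroid $\K$. They can be moved into any argument of the bracket, so they commute with each other. By Schur's lemma, $\K$ is a purely even field. The graded density theorem \cite[Section 2.1]{ek} then says that every $\K$-linear endomorphism of $\cP$ agrees, on any given finite set, with an element of the unital associative algebra generated by $\g$.

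\begin{lemma}\label{perfect}
Suppose that $p\nmid n-1$ and that $\cP\neq0$ is perfect. Then $\g'\cP=\cP$ and $\g''\neq0$.
\end{lemma}
\begin{proof}
Let $\fb$ be an abelian ideal of $\g$. For $a,b\in\fb$ and $D\in\g$ we have $[[D,a],b]=0$, which means that $d_i(a)d_i(b)B=0$ for every $i$. Also, $\sum_id_i(a)B=(1-n)aB$. All these operators commute, so for $a_0,\dots,a_n\in\fb$ we have
$$(1-n)^{n+1}a_0\cdots a_nB=\prod_{j=0}^n\Big(\sum_{i=1}^nd_i(a_j)\Big)B=0,$$
because some index $i$ is repeated in each term. Thus $\fb^{n+1}\cP=0$. The quotient $\cP/\g'\cP$ is perfect and its inner derivations commute, so by what we have just proved it is zero. Finally, if $\g''=0$, then $\cP=(\g')^{n+1}\cP=0$.
\end{proof}

\begin{lemma}\label{stable}
Suppose that $p\nmid n(n-1)$ and $B\neq0$. Let $\cA$ be a unital subalgebra of $\End(\cP)$ contained in $\Delta$. If $0$ and $\cP$ are the only $\cA$-stable ideals of the bracket, then the bracket is simple.
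\end{lemma}
\begin{proof}
The ideal $\g\cP$ is $\cA$-stable, so $\cP$ is perfect. Let $\cI\neq0$ be an ideal of the bracket. By (\ref{inner}),
\begin{equation}\label{twist}
Dfx\equiv n\,fDx \pmod{\cI}\qquad (D\in\g,\ f\in\cA,\ x\in\cI).
\end{equation}
Hence $\cA\cI$ is an ideal, and so $\cA\cI=\cP$. Let $G=[D,E]$ with $D,E\in\g$. Applying (\ref{twist}) to $G$ gives $Gfx\equiv nfGx$, while applying it to $D$ and $E$ gives $Gfx\equiv n^2fGx$. Therefore $Gfx\in\cI$. By Lemma \ref{perfect}, $\cP=\g'\cP=\g'\cA\cI\subset\cI$.
\end{proof}

When $p\mid n-1$, the multiplications are derivations and this argument gives nothing. We will use the following fact instead.

\begin{lemma}\label{allder}
Let $\cQ$ be a simple $n$-Lie superalgebra over a field $\K$. If every $\K$-linear endomorphism of $\cQ$ is a derivation, then $\dim_\K\cQ=1$.
\end{lemma}
\begin{proof}
Fix a basis, and let $z=\{y_1,\dots,y_n\}$ be a non-zero bracket of basis vectors. Let $\mu_w$ be the number of occurrences of the basis vector $w$ among the $y_i$. The coordinate projection onto $\K w$ sends $z$ to $\mu_wz$. So $z\in\K v$ for some basis vector $v$, and in $\K$ we have $\mu_v=1$ and $\mu_w=0$ for $w\neq v$.

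Suppose that some $w\neq v$ occurs. Then it is repeated, so it is odd and $p\neq2$. Let $x\neq w$ be a basis vector which is odd or does not occur. Replace one $w$ by $x$ in the bracket and apply the matrix unit $x\mapsto w$. This gives $(\mu_x+1)z\in\K w$, so $\mu_x=-1$ in $\K$, which is impossible. Hence the basis is $\{v,w\}$ with $v$ even. But then $v$ occurs at most once in any non-zero bracket, and the first paragraph shows that $\K v$ is a proper ideal, a contradiction. So every non-zero bracket of basis vectors has the form $\{v,\dots,v\}\in\K v$, and each basis vector spans an ideal.
\end{proof}

Suppose that $p$ is odd and $2p\mid n-1$. For a field extension $\K$ of $\F$ and $0\neq\lambda\in\K$, let $\mathcal G(\K,\lambda)$ be the Grassmann algebra $\K\oplus\K\theta$ with the skew $\K$-multilinear bracket determined by $\{\theta,\dots,\theta,x\}=\lambda x$. Its inner derivations are spanned by $\mathrm{id}$ and $\partial/\partial\theta$. These two maps and $L_\theta$ are derivations of the bracket, because $n$ is odd and $n=1$ in $\K$. So $\mathcal G(\K,\lambda)$ is a transposed Poisson $n$-Lie superalgebra. It is simple, since $\K\theta$ is not an ideal of the bracket. However, $\K1$ is an ideal of the bracket.

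\begin{theorem}\label{main1}
Suppose that $p\nmid n$. A simple transposed Poisson $n$-Lie superalgebra $\cP$ either has a simple bracket or is isomorphic to some $\mathcal G(\K,\lambda)$.
\end{theorem}
\begin{proof}
If $p\nmid n-1$, apply Lemma \ref{stable} to $\cA=\F\,\mathrm{id}+\{L_h:h\in\cP\}$. So assume that $p\mid n-1$, whence $n\geq3$, and that the bracket is not simple. As before, $\cP$ is perfect, and $\cJ+\cP\cJ$ is an ideal for both operations whenever $\cJ$ is an ideal of the bracket.

If $\cI$ is a proper ideal of the bracket, then $\cJ=\{\cI,\cI,\cP,\dots,\cP\}$ satisfies $\cJ+\cP\cJ\subset\cI$. Thus
\begin{equation}\label{square}
\{\cI,\cI,\cP,\dots,\cP\}=0.
\end{equation}
Since $n\geq3$ and $B\neq0$, the sum of two proper ideals is then proper. So the sum of all proper ideals satisfies (\ref{square}) and is proper. From now on, $\cI\neq0$ denotes this sum. The $n$-Lie superalgebra $\cQ=\cP/\cI$ is simple; let $C$ be its centroid. The maps
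$$\varphi_h\colon\cI\to\cQ,\qquad x\mapsto hx+\cI,$$
commute with $\g$ by (\ref{twist}). Their common kernel $\cJ$ is zero, because $\cJ+\cP\cJ\subset\cI$.

We claim that $\g$ acts on $\cQ$ by elements of $C$. Suppose not. Then $\g'\cQ\neq0$, so $\g'$ annihilates no non-zero element of $\cQ$. For $x,x'\in\cI$ and $D,E\in\g$ we have $DE(xx')\equiv(Ex)(Dx')\equiv ED(xx')$ modulo $\cI$. Hence $\cI\cI\subset\cI$, and $L_x$ induces a derivation $\psi_x$ of $\cQ$ for each $x\in\cI$. These derivations form a non-zero space $\Psi$, and $D\psi_x=\psi_{Dx}$. Let $U$ be the unital algebra generated by $\g$ in $\End(\cQ)$. Since $U\Psi=\Psi$ and $\psi D=D\psi-[D,\psi]$, induction shows that $U\Psi U$ consists of derivations. For $\psi\in\Psi$ and $c\in C$, both $[\psi,c]$ and $D[\psi,c]=[D\psi,c]$ lie in $C$ for all $D\in\g$, so $[\psi,c]=0$ by our assumption. By density, every $C$-linear endomorphism of $\cQ$ agrees on any finite set with an element of $U\Psi U$, and is therefore a derivation. Lemma \ref{allder} gives $\dim_C\cQ=1$, contrary to the assumption. This proves the claim.

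It follows that $\cQ$ is a line over $C$. As its bracket is non-zero, $\cQ$ is odd, $p\neq2$ and $n$ is odd. Moreover, any bracket of non-zero elements of $\cQ$ is non-zero. Applying $L_hL_k$ to (\ref{square}), we obtain
$$\{\varphi_hx,\varphi_kx',z_3,\dots,z_n\}+\{\varphi_kx,\varphi_hx',z_3,\dots,z_n\}=0\qquad(x,x'\in\cI,\ z_i\in\cQ).$$
Taking $h=k$ even and $x=x'$ shows that $\varphi_h=0$ for even $h$. So the odd part of $\cI$ lies in the common kernel, whence $\cI=\cP_0$ and $\cQ\cong\cP_1$. The same relation shows that all non-zero $\varphi_h$ have the same kernel. Thus they are injective, and they are surjective because $\cQ$ is irreducible.

Choose $\theta\in\cP_1$ with $\varphi_\theta\neq0$. The element of $\cP_0$ that $\varphi_\theta$ sends to $\theta$ is a unit element of $\cP$. For $0\neq a\in\cP_0$, the map $\varphi_{a\theta}$ is bijective, so $a$ is invertible. Hence $\K=\cP_0$ is a field and $\cP=\K\oplus\K\theta$. The operator $\ad(a_1\theta,\dots,a_{n-1}\theta)$ commutes with all $\varphi_h$, so it is the multiplication by its value $\kappa(a_1,\dots,a_{n-1})$ at $1$. Finally, $\kappa(a_1,\dots,a_{n-1})a_n$ is symmetric in $a_1,\dots,a_n$, so $\kappa=\lambda a_1\cdots a_{n-1}$. Together with (\ref{square}), this gives $\cP\cong\mathcal G(\K,\lambda)$.
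\end{proof}

\begin{remark}
Suppose that $p\mid n$. Give $\F[t]/(t^n)$ the alternating bracket with $\{1,t,\dots,t^{n-1}\}=1$. Then $\sum_i\{x_1,\dots,ux_i,\dots,x_n\}=\tr(u)\{x_1,\dots,x_n\}$ for every operator $u$. Each $D\in\g$ has image in $\F1$, so $D(1)=\tr(D)1$ and $D$ is a derivation. Both sides of (\ref{tpid}) vanish, since $\tr(L_h)=nh(0)=0$. Every non-zero ideal of the bracket contains $1$, so this algebra is simple, while $\F1$ is an ideal of the bracket. This completes the proof of the first theorem of the introduction.
\end{remark}

\section{Two families of simple transposed Poisson $n$-Lie superalgebras}

In the rest of the paper we assume that $p\nmid n(n-1)$, so that $p\neq2$, and we put $m=n-1$.

Let $V$ be a superspace over a field extension $\K$ of $\F$, with even basis vectors $\xi_1,\dots,\xi_r$ and odd basis vectors $\eta_1,\dots,\eta_s$. The skew tensors over $V$ form an algebra under the shuffle product $\wedge$. It has a basis of monomials in the $\xi_i$, each used at most once, and the divided powers $\eta_j^{(k)}=\eta_j^{\otimes k}$, where $\eta_j\wedge\eta_j^{(k)}=(k+1)\eta_j^{(k+1)}$. A \emph{volume tensor} of degree $d$ is a non-zero homogeneous skew tensor $\Omega\in V^{\otimes d}$ with $V\wedge\Omega=0$. We denote contractions by $\iota$.

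\begin{lemma}\label{volume}
The volume tensors of degree $d$ are the non-zero linear combinations of the monomials
$$\xi_1\wedge\dots\wedge\xi_r\wedge\eta_1^{(k_1)}\wedge\dots\wedge\eta_s^{(k_s)},\qquad r+k_1+\dots+k_s=d,\quad p\mid k_j+1\ \text{ for all }j.$$
If $V=W^*$ and $u\in\End_\K(W)$, they satisfy $\sum_i\Omega(x_1,\dots,ux_i,\dots,x_d)=\str(u)\,\Omega(x_1,\dots,x_d)$.
\end{lemma}
\begin{proof}
Multiplication by a basis vector sends the monomials that it does not annihilate to multiples of distinct monomials. This gives the first assertion. For $u=x\alpha(\cdot)$ with $x\in W$ and $\alpha\in V$, the sum is $\alpha\wedge\iota_x\Omega=\alpha(x)\Omega-\iota_x(\alpha\wedge\Omega)=\alpha(x)\Omega$.
\end{proof}

\begin{definition}\label{defvec}
Let $\cP$ be a finite-dimensional superspace over $\K$, with an even non-degenerate supersymmetric form $\beta$ and an even volume tensor $\Omega$ of degree $n+1$ over $\cP^*$. The corresponding vector product is defined by
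$$\beta(\{x_1,\dots,x_n\},z)=\Omega(x_1,\dots,x_n,z).$$
We say that $\cP$ is of vector product type if, in addition, $p\mid n+1$ and $\cP$ has a non-zero $\K$-bilinear associative supercommutative product with $\beta(xy,z)=\beta(x,yz)$ and $\str(L_x)=0$ for all $x,y,z$.
\end{definition}

For the $(-1)$-derivations of the even vector product, which appear in the next proof, compare \cite{kay}.

\begin{proposition}\label{vecsimple}
A superalgebra of vector product type is a transposed Poisson $n$-Lie superalgebra with a simple bracket.
\end{proposition}
\begin{proof}
By Lemma \ref{volume}, every $u\in\End_\K(\cP)$ is a quasi-derivation with $u^\sharp=\str(u)-u^*$, where $u^*$ is the adjoint of $u$. The elements of $\g$ are skew-adjoint, hence of supertrace zero, so they are derivations. Also, $L_x^\sharp=-L_x=nL_x$.

Suppose that $\cI$ is a non-zero proper ideal of the bracket. By Lemma \ref{volume}, $\iota_x\Omega\neq0$ for $x\neq0$. So we may replace $\cI$ by $\g\cI\neq0$ and assume that it is a $\K$-subspace. For non-zero $x\in\cI$ and $x'\in\cI^\perp$ we have $\iota_x\iota_{x'}\Omega=0$. In any basis, each monomial of $\Omega$ contains every even variable once and every odd variable at least twice. Hence $x$ and $x'$ are proportional and even. Thus $\cI=\cI^\perp$ is an even line, and $\cP$ is even of dimension two. But an even $\cP$ has dimension $n+1\geq3$.
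\end{proof}

Now let $\cA$ be a unital associative supercommutative algebra. An \emph{$m$-vector} on $\cA$ is a skew multilinear map $\pi\colon\cA^m\to\cA$ which is a derivation in each argument. Its \emph{Hamiltonian derivations} are the maps $\pi(a_1,\dots,a_{m-1},\cdot)$. For an operator $X$ and a multilinear operation $C$, write $X.C=XC-\sum_iC(\dots,X\,\cdot,\dots)$. If $X$ is a derivation and $a\in\cA$, expanding both sides gives
\begin{equation}\label{lie}
(aX).\pi=a(X.\pi)-X(a)\pi+(X\wedge\pi)(a,\cdot,\dots,\cdot).
\end{equation}
To an even $m$-vector we associate the skew $n$-ary bracket $B_\pi=\mathrm{id}\wedge\pi$, that is,
$$B_\pi(a_0,\dots,a_m)=\sum_{i=0}^m(-1)^ia_i\,\pi(a_0,\dots,\widehat{a_i},\dots,a_m).$$
For even algebras, versions of the next lemma can be found in \cite{dzh, gm, mash}.

\begin{lemma}\label{bpi}
Let $\pi$ be an even $m$-vector on $\cA$.
\begin{enumerate}
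\item We have $\sum_id_i(h)B_\pi=0$ for $h\in\cA$, and $B_\pi(ha_0,\dots,ha_m)=h^nB_\pi(a_0,\dots,a_m)$ for even $h$.
\item The bracket $B_\pi$ is $n$-Lie if and only if $X.\pi=0$ and $X\wedge\pi=0$ for every Hamiltonian derivation $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $\sum_id_i(h)B_\pi$, the two terms containing $a_ia_j$ cancel. For even $h$ we also have $d_i(h)d_j(h)B_\pi=0$, because $\pi(h,h,\dots)=0$. Hence $\prod_i(h+d_i(h))B_\pi=h^nB_\pi$, which proves (1).

With $X_i=\pi(a_0,\dots,\widehat{a_i},\dots,a_{m-1},\cdot)$, we have
\begin{equation}\label{adform}
\ad(a_0,\dots,a_{m-1})=\sum_{i=0}^{m-1}(-1)^i\Big(a_iX_i-\frac1mX_i(a_i)\Big).
\end{equation}
Conversely, a Hamiltonian derivation $X$ has the form $\ad(1,a_1,\dots,a_{m-1})$. So $Y=aX-\frac1mX(a)=\frac1m(naX-Xa)$ lies in $\g$, by part (1) and (\ref{inner}). Thus these operators $Y$ span $\g$. By part (1), $Y.B_\pi=B_{\pi'}$ with $\pi'=(aX).\pi+X(a)\pi$, and $B_{\pi'}(1,\cdot,\dots,\cdot)=\pi'$. By (\ref{lie}), $Y$ is a derivation of $B_\pi$ exactly when $a(X.\pi)+(X\wedge\pi)(a,\cdot,\dots,\cdot)=0$. Taking first $a=1$ and then $a$ arbitrary gives (2).
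\end{proof}

Localizations will be taken at even elements. An $\cA$-module $\cP$ is \emph{invertible} if it is finitely generated, projective, and locally free on one even generator; then $\End_\cA(\cP)=\cA$. Let $\sigma$ be an even $\cA$-linear map from $\cP^{\otimes m}$ (tensor power over $\cA$) to the module of $m$-vectors on $\cA$. On a localization where $\cP$ has a free generator $e$, extend $\pi=\sigma(e^{\otimes m})$ by the quotient rule and set
$$B_\sigma(a_0e,\dots,a_me)=B_\pi(a_0,\dots,a_m)\,e.$$
By Lemma \ref{bpi}(1), this does not depend on $e$. So these brackets glue to a bracket $B_\sigma$ on $\cP$, for which $\cA\subset\Delta$.

Let $\cT$ be the $\cA$-span of the Hamiltonian derivations of all the $m$-vectors in the image of $\sigma$. By (\ref{adform}), each $D\in\g$ induces a derivation $a\mapsto[D,a]$ of $\cA$, and these derivations generate $\cT$ after localizing at any maximal ideal. Therefore, an ideal of $\cA$ is $\g$-stable if and only if it is $\cT$-stable.

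\begin{definition}\label{defjac}
Let $\cA$ be a unital associative supercommutative algebra over a field extension $\K$ of $\F$, and let $\cP$, $\sigma$ and $\cT$ be as above. Assume the following.
\begin{enumerate}
\item The only $\cT$-stable ideals of $\cA$ are $0$ and $\cA$.
\item For each maximal ideal $\fm$ there are supercommuting $\K$-derivations $\partial_1,\dots,\partial_l$ of $\cA_\fm$ and elements $t_1,\dots,t_l\in\cA_\fm$ with $\partial_i(t_j)=\delta_{ij}$, such that $\sigma(e^{\otimes m})=\gamma\,\Omega$. Here $e$ generates $\cP_\fm$, $\gamma$ is an even unit of $\cA_\fm$, and $\Omega$ is an even volume tensor of degree $m$ over $\K\partial_1\oplus\dots\oplus\K\partial_l$.
\end{enumerate}
Let $\omega\colon\cP\to\cA$ be a non-zero even $\cA$-linear map. We say that $\cP$, with the product $xy=\omega(x)y$ and the bracket $B_\sigma$, is of Jacobian type.
\end{definition}

\begin{proposition}\label{jacsimple}
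A superalgebra of Jacobian type is a non-trivial transposed Poisson $n$-Lie superalgebra with a simple bracket.
\end{proposition}
\begin{proof}
Locally, the product is $(ae)(be)=\omega(e)ab\,e$. So it is associative and commutative, and (\ref{tpid}) holds because $\cA\subset\Delta$. Both operations are non-zero. We check the conditions of Lemma \ref{bpi}(2) for $\gamma\Omega$ on $\cA_\fm$. Any $X=\sum x_i\partial_i$ satisfies $X\wedge\Omega=0$. Since $\partial_i.\Omega=0$, formula (\ref{lie}) gives $X.\Omega=-\sum\partial_i(x_i)\Omega$. This vanishes if $X$ is Hamiltonian for $\Omega$, because $\Omega$ is skew and second derivatives are symmetric. For such $X$, using (\ref{lie}) again,
$$(\gamma X).(\gamma\Omega)=\gamma X(\gamma)\Omega-\gamma X(\gamma)\Omega=0.$$
Thus $B_\sigma$ is $n$-Lie. As $\cP$ is invertible, an $\cA$-stable ideal $\cI$ of the bracket equals $\cJ\cP$, where $\cJ=\{a\in\cA:a\cP\subset\cI\}$. The ideal $\cJ$ is $\g$-stable, so it is $0$ or $\cA$. Now Lemma \ref{stable} applies.
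\end{proof}

\section{On the $\frac1n$-derivations of a simple $n$-Lie superalgebra}

In this section, $\cP$ is any simple $n$-Lie superalgebra. Since $\cP$ is perfect, $u^\sharp$ is determined by $u$, and $u\mapsto u^\sharp$ is a homomorphism from the Lie superalgebra of quasi-derivations to $\End(\cP)$. We write $u_D=[D,u]$ for $D\in\g$.

\begin{lemma}\label{generic}
If $p\nmid n+1$, then $[\Delta,\Delta]=0$.
\end{lemma}
\begin{proof}
Let $u\in\Delta_\lambda$ with $\lambda\neq1$, and let $D\in\g$. We have $(\lambda-1)uD=(\lambda uD-Du)+u_D$, where the first summand is in $\g$ and the second is in $\Delta_\lambda$. So $uD$ is a quasi-derivation, and
\begin{equation}\label{swap}
(uD)^\sharp=Du.
\end{equation}
Let $f,h\in\Delta$ and $c=[f,h]\in\Delta_{n^2}$. As $n^2\neq1$, equation (\ref{swap}) applies to both $f$ and $c$. From $fh_D=-cD-[h,fD]$ we obtain
$$(fh_D)^\sharp=-Dc-n[h,Df]=n\,h_Df+(n-1)D[f,h].$$
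Applying this to the three terms of $h_{[D,E]}=(h_E)_D-(h_D)_E$ gives $[D,E]c=D[f,h_E]-E[f,h_D]$. Interchanging $f$ and $h$ gives $[D,E]c=D[f_E,h]-E[f_D,h]$. The sum of these two relations is
\begin{equation}\label{key}
2[D,E]c=Dc_E-Ec_D\qquad(D,E\in\g).
\end{equation}
Expanding the right-hand side, we find $[D,E]c=E(cD)-(cD)^\sharp E$, which lies in $\g$ by (\ref{inner}). So $Gc\in\g$ for $G\in\g'$. As $n^2cG-Gc\in\g$, also $cG\in\g$. Hence $c_G\in\g\cap\Delta_{n^2}=0$. Taking $D,E\in\g'$ in (\ref{key}), we conclude that $\g''c=0$. The elements of $\cP$ annihilated by $\g''$ form an ideal, which is proper by Lemma \ref{perfect}. Therefore $c=0$.
\end{proof}

Let $\K$ be the centroid. The elements of $\Delta$ are $\K$-linear. Indeed, for $f\in\Delta$ and $c\in\K$, the operator $u=[f,c]$ satisfies $Du=nuD$ for all $D\in\g$, by (\ref{inner}). Then $nuG=Gu=n^2uG$ for $G\in\g'$, so $u$ vanishes on $\g'\cP=\cP$. For the rest of this section we work over $\K$.

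\begin{lemma}\label{finite}
Suppose that $p\mid n+1$ and $[\Delta,\Delta]\neq0$. Then $2\leq\dim_\K\cP<\infty$, and $\End_\K(\cP)$ has a $\K$-linear superinvolution $*$ such that $D^*=-D$ for $D\in\g$, and every commutator $u$ in $\End_\K(\cP)$ is a quasi-derivation with $u^\sharp=-u^*$.
\end{lemma}
\begin{proof}
Clearly $\dim_\K\cP\geq2$. Let $\mathcal E$ be the direct product of $\End_\K(\cP)$ and its opposite superalgebra. It has the superinvolution $*$ that exchanges the components, and it acts on $\cP$ through the first one. Embed $\g$ and $\Delta$ in $\mathcal E$ by $D\mapsto(D,-D)$ and $f\mapsto(f,f)$. All products below are taken in $\mathcal E$, and $u\bullet v=uv+vu$. Since $n=-1$ in $\K$,
\begin{equation}\label{star}
\sum_i\{x_1,\dots,ux_i,\dots,x_n\}=-u^*\{x_1,\dots,x_n\}\qquad(u\in\g+\Delta).
\end{equation}
Checking both components, and using (\ref{inner}) for the last inclusion, we have
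$$[\g,\g]\subset\g,\qquad[\g,\Delta]\subset\Delta,\qquad[\g,[\Delta,\Delta]]\subset\g,\qquad\Delta\bullet\g\subset\g.$$
Let $U\subset\mathcal E$ be the unital algebra generated by $\g$, and let $U_k$ be the span of the products of at most $k$ elements of $\g$. Set
$$Z=\g+\Delta\Delta,\qquad\fa=[\g,[\Delta,\Delta]]\subset\g\cap[\Delta,\Delta].$$
The ideal $\fa$ of $\g$ is non-zero, since a derivation commuting with $\g$ lies in $\K\cap\Delta_1=0$. By simplicity, $\fa^kx\neq0$ for all $k$ and all $0\neq x\in\cP$.

\emph{Step 1: $[\g,Z]\subset\g+\Delta$, and for any $v,w\in U$ we have $v\fa^kw\subset Z$ for all large $k$.} For $f,h\in\Delta$ and $D\in\g$,
\begin{equation}\label{jordan}
[h,f]\bullet D+f\bullet[h,D]=[h,f\bullet D]\in\Delta.
\end{equation}
Adding the relation with $f$ and $h$ interchanged gives $[f\bullet h,D]\in\Delta$, and the first assertion follows. Since $1\in\Delta$ and $[[\Delta,\Delta],\g]\subset[\Delta,\Delta]$, equation (\ref{jordan}) also gives $\fa\g\subset[\Delta,\Delta]\g\subset\Delta\Delta$. From $\Delta\g+\g\Delta\subset\g+\Delta$ we get $\Delta\Delta\g+\g\Delta\Delta\subset Z$. Hence
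$$\fa Z\subset\fa\g+\g\Delta\Delta\subset Z,\qquad\fa Z\g\subset\fa\g\g+\fa\Delta\Delta\g\subset\Delta\Delta\g+\fa Z\subset Z.$$
By induction, $\fa^kU_k\subset Z$. Finally, $U_j\fa^k=\fa^kU_j$, because $[\g,\fa^k]\subset\fa^k$. This gives the second assertion.

\emph{Step 2: $\cP$ is finite-dimensional and $U$ acts faithfully on it.} Consider
$$N=\{u\in U:\text{ for each }x\in\cP,\ u\fa^kx=0\text{ for all large }k\}.$$
This is a two-sided ideal, since $D\fa^kx\subset\fa^kx+\fa^kDx$ for $D\in\g$, and it does not contain $1$. Choose $z=\{y_1,\dots,y_n\}\neq0$. As $\K z$ is not an ideal, there is $E\in\g$ with $Ez\notin\K z$. Let $Y$ be the span of the $y_i$ and the $Ey_i$.

Let $w\in\Ann_U(Y)$ and $x\in\cP$. By density, there is $v\in U$ with $vz=0$ and $vEz=x$. For large $k$ and $a\in\fa^k$, the element $u=[E,v^*a^*w]$ lies in $\g+\Delta$ by Step 1, and it annihilates every $y_i$. By (\ref{star}), $u^*z=0$. Since $u^*=\pm[E,w^*av]$, this reads $w^*ax=0$. Thus $w^*\in N$, and we have proved that $\Ann_U(Y)\subset N^*$.

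The left module $U/\Ann_U(Y)$ embeds in a finite power of the irreducible module $\cP$. So its non-zero quotient $U/N^*$ is a direct sum of copies of $\cP$. As $N^*$ is two-sided, it follows that $N^*\cP=0$. Then $\Ann_U(Y)\cP=0$, and density forces $Y=\cP$. Moreover, if $u\in U$ annihilates $\cP$, then $u\in N$, so $u^*$ also annihilates $\cP$. Both components of $u$ are then zero.

\emph{Step 3: conclusion.} By Step 2 and density, we may identify $U$ with $\End_\K(\cP)$, which inherits $*$. For large $k$ we have $U_k=U$. Then $\fa^kU$ is a non-zero ideal of the simple algebra $U$, and it is contained in $Z$. So $U\subset Z$. Since $\g$ generates $U$, we get $[U,U]=[\g,U]\subset\g+\Delta$, and (\ref{star}) finishes the proof.
\end{proof}

\begin{theorem}\label{commute}
Let $\cP$ be a simple $n$-Lie superalgebra, where $p\nmid n(n-1)$. Then either its $\frac1n$-derivations supercommute, or $p\mid n+1$ and its bracket is a vector product over its centroid.
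\end{theorem}
\begin{proof}
By Lemma \ref{generic}, we may assume the hypotheses of Lemma \ref{finite}. Through $*$, the dual space $\cP^*$ is an irreducible $\End_\K(\cP)$-module. So it is isomorphic to $\cP$ by a homogeneous map, unique up to a scalar. Hence $*$ is the adjoint for a homogeneous non-degenerate form $\beta$, and $\beta(y,x)=\varepsilon\beta(x,y)$ with $\varepsilon=\pm1$.

The form $\Omega(x_1,\dots,x_n,z)=\beta(\{x_1,\dots,x_n\},z)$ is skew in the first $n$ arguments. Since $D^*=-D$ for $D\in\g$, exchanging the last two arguments multiplies it by $-\varepsilon$. All transpositions are conjugate, so $\varepsilon=1$ and $\Omega$ is skew.

By Lemma \ref{finite}, $\sum_i\Omega(\dots,ux_i,\dots)=0$ whenever $u$ is an off-diagonal matrix unit in some basis. Let $0\neq\alpha\in\cP^*$, and take a basis formed by a vector $v$ with $\alpha(v)=1$ and vectors $x\in\ker\alpha$. The matrix unit $v\mapsto x$ gives $\alpha\wedge\iota_x\Omega=0$, that is, $\iota_x(\alpha\wedge\Omega)=0$. The matrix unit $x\mapsto v$, applied at $(x,v,\dots,v)$, gives $\Omega(v,\dots,v)=0$. So $\alpha\wedge\Omega$ vanishes on all tuples of basis vectors, and $\Omega$ is a volume tensor.

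It remains to show that $\beta$, and hence $\Omega$, is even. Otherwise, choose dual bases $x_1,\dots,x_r$ of $\cP_0$ and $v_1,\dots,v_r$ of $\cP_1$. By Lemma \ref{volume}, there is a list $y$ of $n-1$ basis vectors, containing $x_2,\dots,x_r$, with $\Omega(y,x_1,v_1)\neq0$. The operator $D=\ad(y)$ is even, and its trace on $\cP_0$ is $\sum_i\Omega(y,x_i,v_i)=\Omega(y,x_1,v_1)$. Being skew-adjoint, it has the opposite trace on $\cP_1$, so $\str(D)\neq0$. But a skew-adjoint derivation annihilates $\Omega$, which contradicts Lemma \ref{volume}.
\end{proof}

\section{The classification of the simple transposed Poisson $n$-Lie superalgebras}

In the next three lemmas, $\cP$ is a non-trivial transposed Poisson $n$-Lie superalgebra with a simple bracket $B$ and with $[\Delta,\Delta]=0$. We number the arguments of $B$ from $0$ to $m$, and we write $\cA=\Delta$. Since $[\g,\cA]\subset\cA$, we have $[[\g,\cA],\cA]=0$, that is,
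\begin{equation}\label{first}
d_i(a)d_i(b)B=0\qquad(a,b\in\cA).
\end{equation}
Together with $d_i(ab)=d_i(a)d_i(b)+a\,d_i(b)+b\,d_i(a)$, this gives $\sum_id_i(ab)B=0$. So $\cA$ is a unital supercommutative subalgebra of $\End(\cP)$, on which $\g$ acts by derivations.

The middle part of the following proof is a graded variant of Posner's theorem that differentiably simple commutative rings are unital \cite{posner}. That theorem is used for a related purpose in \cite{fo23}.

\begin{lemma}\label{invertible}
The only $\g$-stable ideals of $\cA$ are $0$ and $\cA$. The $\cA$-module $\cP$ is invertible, and $x\mapsto L_x$ is $\cA$-linear.
\end{lemma}
\begin{proof}
Let $\Theta$ be the space of linear maps $\omega\colon\cP\to\cA$ with $\omega(x)y=\omega(y)x$. It contains $x\mapsto L_x$. Its elements are $\cA$-linear, because $\omega(ax)y=\omega(y)ax=a\omega(x)y$. It is stable under the action $(D\omega)(x)=[D,\omega(x)]-\omega(Dx)$ of $\g$. Hence the span $\cJ$ of all the $\omega(x)$ is a non-zero $\g$-stable ideal. If $\cJ'$ is any non-zero $\g$-stable ideal, then $\cJ'\cP=\cP$ by simplicity, so $\cJ=\cJ'\cJ\subset\cJ'$. Thus $\cJ$ is the smallest such ideal, and $\cJ=\cJ^2$.

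We claim that $\cJ=\cA$. Take $0\neq a\in\cJ$. Its iterated derivatives under $\g$ generate $\cJ$. So there are a finite set $S\subset\g$ and an integer $q$ with $a\in I_q^2$, where $I_k$ is the finitely generated ideal generated by the derivatives of $a$ along $S$ of order at most $k$. Let $I=\bigcup_kI_k$. By the Leibniz rule,
$$I_k\subset\sum_{i+j\leq k}I_{q+i}I_{q+j}\subset I_k^2+I_{2q}I.$$
Indeed, either $\min(i,j)\leq q$, or both $q+i$ and $q+j$ are less than $k$. Localize at a maximal ideal containing $I$. Nakayama's lemma gives $I_k\subset I_{2q}I$ there for all $k$. So the localization of $I$ is finitely generated and equal to its square, hence it is zero. It follows that no maximal ideal contains $\Ann_\cA(a)+I$, so there is an even $s\in\cA$ with $sa=0$ and $1-s\in I$. The elements of $\cP$ annihilated by a power of $s$ form a $\g$-submodule, which contains $a\cP\neq0$. Thus $s$ is locally nilpotent on $\cP$. The locally finite sum $\sum_{k\geq0}s^k$ lies in $\Delta=\cA$ and is inverse to $1-s\in\cJ$. The claim follows.

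Write $1=\sum\omega_i(x_i)$ with $\omega_i\in\Theta$. Then $y=\sum\omega_i(y)x_i$ for all $y$, so $\cP$ is finitely generated and projective. At a maximal ideal $\fm$, some $\omega(x)$ is a unit, and then $x$ freely generates $\cP_\fm$. This $x$ is even, for otherwise $\omega(x)x=-\omega(x)x$.
\end{proof}

The kernel of $\cA\to\cA_\fm$ is $\g$-stable, since $sa=0$ implies $s^2[D,a]=0$. So it is zero, and the even elements outside $\fm$ act injectively on $\cA$ and on the projective module $\cP$.

\begin{lemma}\label{symbol}
We have $B=B_\sigma$, where $\sigma$ is defined by
\begin{equation}\label{sigma}
\sigma(x_1\otimes\dots\otimes x_m)(a_1,\dots,a_m)\,x_0=\big(d_1(a_1)\cdots d_m(a_m)B\big)(x_0,\dots,x_m).
\end{equation}
\end{lemma}
\begin{proof}
The right-hand side is $\cA$-linear in $x_1,\dots,x_m$ by (\ref{first}), and then in $x_0$ because $\sum_id_i(a)B=0$. As $\End_\cA(\cP)=\cA$, the map $\sigma$ is well defined.

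Fix $\fm$ and an even $e\in\cP$ that generates $\cP_\fm$. Then $\cA e\cong\cA$. Put $\pi(a_1,\dots,a_m)=[\ad(e,a_1e,\dots,a_{m-1}e),a_m]\in\cA$. This is a derivation in $a_m$, and $\{e,a_1e,\dots,a_me\}=\pi(a_1,\dots,a_m)e$. So $\pi$ is an $m$-vector, and $\pi=\sigma(e^{\otimes m})$. Every element of $\cP^{\otimes m}$ is moved into $\cA e^{\otimes m}$ by an even element outside $\fm$, so all values of $\sigma$ are $m$-vectors.

The skew map $R(a_0,\dots,a_m)=\{a_0e,\dots,a_me\}-B_\pi(a_0,\dots,a_m)e$ vanishes when one argument is $1$. By (\ref{first}), it is then a derivation in each argument. So the relation $\sum_id_i(h)R=0$ reads
$$\sum_ia_iR(a_0,\dots,a_{i-1},h,a_{i+1},\dots,a_m)=0,$$
and setting $a_0=1$ gives $R=0$. Thus $B-B_\sigma$ vanishes on $(\cA e)^n$. As a function $C$ of any one argument, it satisfies $C(s^2x)-2sC(sx)+s^2C(x)=0$ for even $s$. Choosing $s\notin\fm$ with $sx\in\cA e$, and treating one argument at a time, we obtain $B=B_\sigma$.
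\end{proof}

The last step is an algebraic counterpart of the local normal form of Nambu--Poisson and Nambu--Jacobi brackets; see \cite{gm} and the references there.

\begin{lemma}\label{local}
The superalgebra $\cP$ is of Jacobian type.
\end{lemma}
\begin{proof}
By the last two lemmas, only condition (2) of Definition \ref{defjac} remains to be checked. Let $\K$ be the algebra of elements of $\cA$ annihilated by $\cT$. Its non-zero homogeneous elements generate $\cT$-stable ideals and so are invertible. Hence $\K$ is an even field. If $c\in\cA_\fm$ is annihilated by $\cT$, then $\{a\in\cA:ac\in\cA\}$ is a non-zero $\cT$-stable ideal, so $c\in\K$.

Take $\fm$, $e$ and $\pi$ as in the previous proof. Since $\cA e$ is a subalgebra for the bracket, $B_\pi$ is $n$-Lie. By Lemma \ref{bpi}(2) and (\ref{lie}), we have
\begin{equation}\label{plucker}
X\wedge\pi=0\quad\text{and}\quad X.\pi\in\cA_\fm\pi\qquad(X\in\cT_\fm).
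\end{equation}
The second relation shows that $\cT_\fm$ is closed under commutators. As it holds for every $\fm$, it also shows that the ideal generated by the values of all the $m$-vectors in the image of $\sigma$ is $\cT$-stable. This ideal is therefore $\cA$, and some $\pi(b_1,\dots,b_m)$ is a unit in $\cA_\fm$. The first relation gives
$$\pi(b_1,\dots,b_m)\,X=\sum_iX(b_i)\,\pi(b_1,\dots,b_{i-1},\cdot,b_{i+1},\dots,b_m).$$
So $X\mapsto(X(b_1),\dots,X(b_m))$ embeds $\cT_\fm$ as a direct summand of a free module. Since $\cA_\fm$ is local, the projection onto a suitable subset of the coordinates is an isomorphism on this summand. In other words, there are $t_1,\dots,t_l$ among the $b_i$ and a basis $\partial_1,\dots,\partial_l$ of $\cT_\fm$ with $\partial_i(t_j)=\delta_{ij}$. Each $[\partial_i,\partial_j]\in\cT_\fm$ annihilates all the $t_k$, so it is zero.

Using $X=\sum_jX(t_j)\partial_j$ in one argument after another, we write $\pi$ uniquely as a skew tensor in the $\partial_j$ with coefficients in $\cA_\fm$. Some coefficient $\gamma$ is a unit; put $\Omega=\gamma^{-1}\pi$. By (\ref{plucker}), $\partial_i.\Omega$ is a multiple of $\Omega$. It is obtained by differentiating the coefficients of $\Omega$, one of which is $1$, so it vanishes. Hence all the coefficients of $\Omega$ lie in $\K$. Finally, $\partial_i\wedge\Omega=0$ for all $i$, so $\Omega$ is a volume tensor.
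\end{proof}

\begin{theorem}\label{main2}
Suppose that $p\nmid n(n-1)$. A non-trivial transposed Poisson $n$-Lie superalgebra is simple if and only if it is of Jacobian type or of vector product type.
\end{theorem}
\begin{proof}
Both families are simple by Propositions \ref{vecsimple} and \ref{jacsimple}. Conversely, a simple $\cP$ has a simple bracket by Theorem \ref{main1}. If $[\Delta,\Delta]=0$, apply Lemma \ref{local}. Otherwise, by Theorem \ref{commute}, $p\mid n+1$ and the bracket is a vector product over the centroid $\K$. Every $f\in\Delta$ is $\K$-linear and satisfies $\str(f)-f^*=f^\sharp=-f$. Adding the adjoint of this equation gives $\str(f)=0$, and then $f^*=f$. For $f=L_x$, these are the conditions of Definition \ref{defvec}.
\end{proof}

\begin{corollary}
Suppose that $p=0$ or $p>n$, and let $\cP$ be a non-trivial simple transposed Poisson $n$-Lie superalgebra. Then $\cP_1=0$. Either $p=n+1$ and $\cP$ is of vector product type with $\dim_\K\cP=p$, or $\cP$ is of Jacobian type and locally
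$$\{a_1e,\dots,a_ne\}=\gamma\det\begin{pmatrix}a_1&\cdots&a_n\\ \partial_1a_1&\cdots&\partial_1a_n\\ \vdots&&\vdots\\ \partial_{n-1}a_1&\cdots&\partial_{n-1}a_n\end{pmatrix}e$$
for a unit $\gamma$. If $p=0$, then $\cP$ is infinite-dimensional over $\F$.
\end{corollary}
\begin{proof}
By Lemma \ref{volume}, a volume tensor over a space of odd dimension $s>0$ exists only if $p>0$, and its degree is at least $s(p-1)$. For the vector product type, the degree is $n+1=p$ and $s$ is even, so $s=0$. For the Jacobian type, the degree is $n-1$, so again $s=0$ and $\Omega$ is a determinant. Then the ideal generated by $\cA_1$ is proper and $\cT$-stable. So $\cA_1=0$ and $\cP_1=0$. If $p=0$ and $\cP$ is finite-dimensional, so is $\cA$. Its nilradical is stable under derivations, hence zero. Then $\cA$ is separable and has no non-zero derivations, a contradiction.
\end{proof}

\begin{remark}
The bound on $p$ is sharp. Let $0<p<n$ with $p\nmid n(n-1)$, and let $\theta$ be an odd variable. Take
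$$\cP=\cA=\F[t_1,\dots,t_{n-p},\theta]/(t_1^p,\dots,t_{n-p}^p),\qquad\sigma(1)=\partial_{t_1}\wedge\dots\wedge\partial_{t_{n-p}}\wedge\partial_\theta^{(p-1)},\qquad\omega=\mathrm{id}.$$
Here $\sigma(1)$ is an even volume tensor of degree $n-1$, and $\cT$ contains all the partial derivatives. So $\cP$ is of Jacobian type, with non-zero odd part.
\end{remark}

\begin{remark}
The second family is needed whenever $n\geq3$ and $p\mid n+1$. Indeed, $\F[t]/(t^{n+1})$ is of vector product type, with $\beta(x,y)$ the coefficient of $t^n$ in $xy$. On the other hand, an even algebra of Jacobian type has dimension at least $p^{n-1}>n+1$, because the monomials in $t_1,\dots,t_{n-1}$ with exponents less than $p$ are linearly independent in $\cA_\fm$.
\end{remark}

\begin{remark}
Let $\cP$ be of Jacobian type and not of vector product type. The proof of Theorem \ref{main2} shows that $\Delta$ is commutative, so $\cA\subset\Delta\subset\End_\cA(\cP)=\cA$. Thus the bracket determines $\cA$ and, by (\ref{sigma}), also $\sigma$, while the product determines $\omega$. Two such superalgebras are therefore isomorphic exactly when their quadruples $(\cA,\cP,\sigma,\omega)$ are.
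\end{remark}

\end{document}
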